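\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Finding the Mode of a Kernel Density Estimate\\ by Randomized Mean-Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How long does it take to approximate the mode of a kernel density estimate (KDE) on $n$ points in $\R^d$? For log-concave kernels of any fixed condition number $\kappa>1$ we determine the exponent, including its leading constant. A randomized version of mean-shift gives a constant-factor approximation in time $d\,n^{(\kappa+o(1))\ln\ln n}$, even if every point has its own kernel, weight and bandwidth. Conversely, $n^{(\kappa-o(1))\ln\ln n}$ kernel evaluations are necessary, even for a single shift-invariant kernel. More generally, for approximation factor $e^{\Delta}$ with $n^{-o(1)}\le\Delta=o(\ln n)$, both bounds are $n^{(\kappa\pm o(1))\ln(\ln n/\Delta)}$.

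The Gaussian kernel is strictly easier than its small perturbations: adding one Newton step gives time $d\,n^{\frac56\ln\ln n+O(1)}$. In fixed dimension we find a $(1-\eps)$-approximate Gaussian mode in time $O(\frac1{\eps^2\rho}\log\frac1{\rho\delta})$, where $\rho$ is a lower bound on the density at the mode and $\delta$ is the failure probability. This matches the number of samples needed.
\end{abstract}

\section{Introduction}

A kernel density estimate turns a point set into a function by averaging copies of a kernel centered at the points. Its global maximizer, the mode, is usually sought with the mean-shift heuristic~\cite{FH75}, which can stop at a local maximum. Lee, Li, Musco, Phillips and Tai~\cite{LLMPT} gave approximation schemes with global guarantees for the Gaussian kernel. We improve their running times in both low and high dimensions, extend the high-dimensional result to a broad class of kernels, and prove a matching lower bound for that class.

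\subparagraph{Problem Definition.}
The Gaussian KDE of a multiset $P$ of $n$ points in $\R^d$ is
\[
G_P(x)=\frac1n\sum_{p\in P}e^{-\norm{x-p}^2/2}.
\]
Rescaling the points gives the normalization of~\cite{LLMPT}.

More generally, call $g=e^{-f}$ a \emph{$\kappa$-conditioned kernel} with \emph{scale} $\alpha>0$ if $f:\R^d\to[0,\infty)$ is $C^2$ and $\alpha I\preceq\nabla^2f\preceq\kappa\alpha I$. Its \emph{center} is the minimizer of $f$. A \emph{$\kappa$-conditioned KDE} is a function $G(x)=\E_{g\sim\mu}\,g(x)$, where $\mu$ is a distribution on such kernels. The scales and heights of the kernels are unrestricted, apart from $g\le1$. We assume that in $O(d)$ time we can draw $g\sim\mu$, read its center and scale, and evaluate $f$ and $\nabla f$.

The case $\kappa=1$ already contains Gaussian KDEs with a separate weight and bandwidth for each point. It also contains every kernel of the form $\E_\lambda e^{-\lambda\norm z^2}$ for which $\lambda>0$ can be sampled, such as the Laplace kernel $e^{-\norm z}$ and the Cauchy kernel $1/(1+\norm z^2)$.

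Let $x^*$ maximize $G$ and let $M=G(x^*)$. A point $x$ is a \emph{$(1-\eps)$-approximate mode} if $G(x)\ge(1-\eps)M$, and $e^{-\Delta}$-approximate modes are defined likewise. We are given $\rho\le\min\{M,e^{-3}\}$ and a failure probability $\delta\le1/3$, and we write $L=\ln(1/\rho)$. For an average of $n\ge21$ kernels, the tallest of which has height $1$, we may take $\rho=1/n$. We work on a real RAM with exponentials, floors, hashing, uniform and Gaussian random variables, and cubic-time symmetric eigendecomposition. We assume random access to the input; otherwise add $O(nd)$ time.

\subparagraph{Known Results.}
For the Gaussian kernel, Lee et al.~\cite{LLMPT} obtain time $O(nd+\frac d{\eps^2\rho}\log\frac1{\rho\delta}(\log\frac d{\eps\rho})^{O(d)})$ in low dimensions, with a better logarithmic factor in the plane. In high dimensions their main term is
\[
\Big(\log\frac1{\eps\rho}\Big)^{O(\eps^{-2}\log^3(1/\eps\rho))}.
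\]
Luo, Musco and Widdershoven~\cite{LMW} extend this approach to other radial kernels, including the Laplace and Cauchy kernels, with main term $2^{\tilde O(\log^3n/\eps^2)}$. They note that Shenmaier's candidate centers~\cite{She19} give time $d\,2^{O(\log^2n)}$ for the Gaussian kernel and constant $\eps$, and that approximate Carath\'eodory theorems~\cite{Bar15} give similar bounds. They also prove NP-hardness for the box kernel and ask for lower bounds for smooth kernels.

\subparagraph{Related Work.}
Stochastic variants of mean-shift have been studied for clustering~\cite{TSL26}. Our analysis uses the regret bound for online gradient descent of Hazan, Agarwal and Kale~\cite{HAK07}, and the classical link between regret and sequential probability assignment~\cite{CBL06}. The random tilts in Section~\ref{sec:newton} are those of Eldan's stochastic localization~\cite{Eld13}. Our coreset applies a regularized covariance estimate, familiar from kernel ridge regression~\cite{AM15}, to the square root of the kernel. The low-dimensional algorithm uses expansions in the style of the fast Gauss transform~\cite{GS91}. The lower bound hides a small bump, as is standard in global optimization~\cite{NY83}.

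\subparagraph{Our Approach and Result.}
Our basic procedure is a random walk. It draws a data point with probability proportional to its kernel value at the current position, and moves to the mean of all points drawn so far. The walk would succeed if every point were drawn using the kernel values at $x^*$ instead. The likelihood ratio between the two processes is controlled by the regret of an online algorithm, and this tells us how many restarts suffice.

\begin{theorem}[Conditioned kernels]\label{thm:general}
Fix $\kappa\ge1$. Let $0<\Delta\le L/3$ and $t=L/\Delta$. With probability $1-\delta$, an $e^{-\Delta}$-approximate mode of a $\kappa$-conditioned KDE can be found in expected time
\[
d\,\log^2(1/\delta)\cdot(t/\rho)^{\kappa\ln t+O(\ln\ln t)}.
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Fix $\kappa>1$ and $\gamma\in(0,1)$. There is $c>0$ such that the following holds for all large $n$ and all $n^{-c}\le\Delta\le c\ln n$. There are a multiset $P$ of $n$ points in dimension $O(\log n)$ and a family of $\kappa$-conditioned kernels $K$ with center $0$ and $K(0)=1$ for which the following task needs
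\[
n^{(\kappa-\gamma)\ln(\ln n/\Delta)}
\]
evaluations of $K$ and its derivatives: given $P$ and oracle access to $K$, find an $e^{-\Delta}$-approximate mode of $\frac1n\sum_{p\in P}K(x-p)$ with probability $2/3$.
\end{theorem}

With $\rho=1/n$, the two exponents agree up to a factor $1+o(1)$ whenever $n^{-o(1)}\le\Delta=o(\ln n)$. This range includes every constant approximation factor. In particular, an algorithm that tolerates an arbitrarily small $C^2$ perturbation of the Gaussian's logarithm needs time $n^{\ln\ln n}$. For the Gaussian itself we go below this barrier, by stopping the walk early and taking a Newton step.

\begin{theorem}[Gaussian kernel, high dimensional regime]\label{thm:high}
For $\eps\in(0,1)$, with probability $1-\delta$, a $(1-\eps)$-approximate mode of $G_P$ can be found in time
\[
\left(d+\Big(\frac{L^{5/6}}{\eps^{2/3}}\Big)^{L}\right)\Big(\frac{\log(1/\delta)}{\eps\rho}\Big)^{O(1)}.
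\]
\end{theorem}

For $\eps\ge1/n$ and constant $\delta$, this is at most $d\,n^{\frac56\ln\ln n+\frac23\ln\frac1\eps+O(1)}$. In fixed dimension we remove the excess logarithmic factors from the bounds of~\cite{LLMPT}.

\begin{theorem}[Gaussian kernel, low dimensional regime]\label{thm:low}
Fix $d$ and let $0<\eps\le1/10$. With probability $1-\delta$, a $(1-\eps)$-approximate mode of $G_P$ can be found in expected time $O(\frac1{\eps^2\rho}\log\frac1{\rho\delta})$. Even for $d=1$, an algorithm that sees $P$ through a fixed number of independent uniform samples needs $\Omega(\frac1{\eps^2\rho}\log\frac1{\rho\delta})$ of them.
\end{theorem}

We do not determine the complexity of the Gaussian kernel in high dimensions. Theorem~\ref{thm:lower} needs $\kappa>1$, and we have no reason to think that $5/6$ is optimal.

\section{KDE mode finding via randomized mean-shift}\label{sec:walk}

\subsection{The Walk for Conditioned Kernels}

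We write $g_j=e^{-f_j}$ for the $j$th kernel chosen by Algorithm~\ref{alg:walk}, $\alpha_j$ for its scale, and $p_j$ for its center. For spherical Gaussian kernels, both branches move $x_j$ to the scale-weighted mean of $p_1,\dots,p_j$.

\begin{algorithm}[ht]
\caption{Randomized mean-shift}\label{alg:walk}
\textbf{input}: a distribution $\mu$ on kernels, a length $k$, a threshold $\tau\in(0,1)$
\begin{algorithmic}[1]
\STATE $x_0\gets0$ and $S_0\gets0$
\FOR{$j=1,\dots,k$}
\STATE Draw $g\sim\mu$ and accept it with probability $\max\{g(x_{j-1}),\tau\}$. Repeat until a kernel is accepted, and call it $g_j$.
\STATE $S_j\gets S_{j-1}+\alpha_j$ and $\theta_j\gets\min\{1,\kappa\alpha_j/S_j\}$
\IF{$\theta_j<1$}
\STATE $x_j\gets x_{j-1}-\nabla f_j(x_{j-1})/S_j$
\ELSE
\STATE $x_j\gets(S_{j-1}x_{j-1}+\alpha_jp_j)/S_j$
\ENDIF
\ENDFOR
\STATE \textbf{return} $x_0,\dots,x_{k-1}$
\end{algorithmic}
\end{algorithm}

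The next lemma is the regret bound of~\cite{HAK07} in multiplicative form. The second branch of the algorithm lets it handle arbitrary scales.

\begin{lemma}\label{lem:regret}
For every sequence $g_1,\dots,g_k$ and every $z\in\R^d$,
\[
\sum_j(1-\theta_j)f_j(x_{j-1})\le\sum_jf_j(z).
\]
\end{lemma}
\begin{proof}
If $\theta_j=1$, let $\ell_j(z)=\frac{\alpha_j}2\norm{z-p_j}^2$. Otherwise let
\[
\ell_j(z)=f_j(x_{j-1})+\ip{\nabla f_j(x_{j-1})}{z-x_{j-1}}+\tfrac{\alpha_j}2\norm{z-x_{j-1}}^2.
\]
In both cases $\ell_j\le f_j$. By induction,
\[
\sum_{i\le j}\ell_i(z)=b_j+\tfrac{S_j}2\norm{z-x_j}^2
\]
for numbers $b_j$ with $b_0=0$. If $\theta_j=1$, then $b_j\ge b_{j-1}$ because $\ell_j\ge0$. Otherwise
\[
b_j-b_{j-1}=f_j(x_{j-1})-\frac{\norm{\nabla f_j(x_{j-1})}^2}{2S_j}\ge(1-\theta_j)f_j(x_{j-1}),
\]
because a nonnegative function with Hessian at most $\kappa\alpha_jI$ satisfies $\norm{\nabla f_j}^2\le2\kappa\alpha_jf_j$. Sum over $j$ and use $b_k\le\sum_jf_j(z)$.
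\end{proof}

\begin{lemma}\label{lem:walk}
Let $\Delta>0$, $\tau=e^{-\Delta}\rho/k$ and $h=\kappa(1+\ln k)$. Suppose that $k\Delta\ge h\ln(1/\tau)+2$. Then, with probability at least $\tau^h/5$, one of the points returned by Algorithm~\ref{alg:walk} is an $e^{-\Delta}$-approximate mode.
\end{lemma}
\begin{proof}
Let $N_j=\E_{g\sim\mu}\max\{g(x_j),\tau\}\le G(x_j)+\tau$, and let $W=\prod_{j=0}^{k-1}(N_j/M)$. The sequence chosen by the algorithm has density
\[
q=\prod_{j=1}^k\frac{\max\{g_j(x_{j-1}),\tau\}}{N_{j-1}}
\]
with respect to $\mu^{\otimes k}$. Since $\max\{g,\tau\}\ge g^{1-\theta}\tau^\theta$ for $\theta\in[0,1]$, Lemma~\ref{lem:regret} with $z=x^*$ gives
\[
qW\ge\tau^{\sum_j\theta_j}\prod_{j=1}^k\frac{g_j(x^*)}M.
\]
The last product is the density of $k$ independent draws from the probability distribution $w(dg)=g(x^*)\mu(dg)/M$. For independent draws, symmetry gives $\E[\alpha_j/S_j]=1/j$, so $\E\sum_j\theta_j\le h$. Integrating and applying Jensen's inequality, we find that the algorithm has $\E W\ge\tau^h$.

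We always have $W\le(1+1/k)^k\le e$. If no returned point is an $e^{-\Delta}$-approximate mode, then $W\le e^{-k\Delta}(1+1/k)^k\le\tau^h/e$. Hence the success probability is at least $(1-1/e)\tau^h/e\ge\tau^h/5$.
\end{proof}

\subsection{The Walk for the Gaussian Kernel}

For the rest of this section and in Section~\ref{sec:newton}, let $G=G_P$ and place the origin at $x^*$. This is only for the analysis, since the procedures below commute with translations. Let $w$ be the distribution on $P$ proportional to $e^{-\norm p^2/2}$. Put $C=\E_w\,pp^T$ and $\Lambda(x)=\ln(M/G(x))\ge0$.

\begin{observation}\label{obs}
\begin{enumerate}
\item[(i)] $\E_we^{\ip xp}=e^{\norm x^2/2}G(x)/M\le e^{\norm x^2/2}$. Hence $\E_wp=0$ and $C\preceq I$.
\item[(ii)] $\E_we^{\norm p^2/2}=1/M\le e^L$. Hence $\norm C_F^2\le\tr C\le2L$.
\item[(iii)] $\Lambda(v+u)\le2\Lambda(v)+\norm u^2$ for all $u,v\in\R^d$.
\end{enumerate}
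\end{observation}
\begin{proof}
The identities follow from the definitions. Expanding (i) at $x=0$ and applying Jensen's inequality to (ii) give the stated consequences. By (i), $\norm x^2/2-\Lambda(x)$ is convex, so
\[
\Lambda(v+u)\le\Lambda(v)+\ip{\nabla\Lambda(v)}u+\norm u^2/2.
\]
Taking $u=-\nabla\Lambda(v)$ shows $\norm{\nabla\Lambda(v)}^2\le2\Lambda(v)$, and (iii) follows.
\end{proof}

The \emph{plain walk} draws $p_1$ uniformly from $P$. It sets $x_j=\frac1j\sum_{i\le j}p_i$ and draws $p_{j+1}\in P$ with probability proportional to $e^{-\norm{p_{j+1}-x_j}^2/2}$. It lands near $x^*$ itself with the following probability.

\begin{lemma}\label{lem:land}
For $k\ge2$, the plain walk has $\norm{x_k-x^*}^2\le4L/k$ with probability at least $\rho^{3+\ln k}/23$.
\end{lemma}
\begin{proof}
Let $D=\frac12\sum_{i\le k}\norm{p_i}^2$. Since $G(x_j)\le M$, the likelihood ratio of the walk against $w^{\otimes k}$ is at least
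\[
M\exp\Big(D-\frac12\sum_{j<k}\norm{p_{j+1}-x_j}^2\Big).
\]
Fix the $k$ points, let $V=\frac1{k-1}\sum_i\norm{p_i-x_k}^2\le\frac{2D}{k-1}$, and order the points at random. For $a_1,\dots,a_k$ with sum zero we then have $\E\norm{\sum_ia_ip_i}^2=V\sum_ia_i^2$. So $\E\norm{p_{j+1}-x_j}^2=(1+1/j)V$. By Jensen's inequality, the likelihood ratio averaged over orderings is at least $M\exp(-H_{k-1}D/(k-1))$, where $H_j$ is the $j$th harmonic number.

Consider the event that $D\le kL+2$ and $\norm{x_k}^2\le4L/k$. It does not depend on the ordering. Under $w^{\otimes k}$ we have $\E e^D\le e^{kL}$ and $\E\norm{x_k}^2\le2L/k$, so the event has probability at least $1-e^{-2}-\frac12>\frac13$. On this event, $H_{k-1}D/(k-1)\le(2+\ln k)L+2$. Finally, $3e^2<23$.
\end{proof}

\section{A Newton step for Gaussian KDE mode finding}\label{sec:newton}

Lemma~\ref{lem:land} gives a $(1-\eps)$-approximate mode once $k$ is of order $L/\eps$. We can stop earlier, for two reasons. In directions where $G$ is flat, a random error costs less than its squared length. In the other directions, the error can be estimated from the gradient. The next lemma makes the first point precise.

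\begin{lemma}\label{lem:cloud}
If $v\sim N(0,\Sigma)$, then $\E[1-G(v)/M]\le\frac12\tr(\Sigma(I-C))+\frac12\norm\Sigma_F^2$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs}(i) and Gaussian integration,
\[
\E\,G(v)/M=\det(I+\Sigma)^{-1/2}\,\E_w\exp\big(\tfrac12p^T\Sigma(I+\Sigma)^{-1}p\big).
\]
We have $\det(I+\Sigma)\le e^{\tr\Sigma}$ and $\Sigma(I+\Sigma)^{-1}\succeq\Sigma-\Sigma^2$. By Jensen's inequality, the right side is at least $\exp(-\frac12\tr\Sigma+\frac12\tr((\Sigma-\Sigma^2)C))$. Now use $C\preceq I$ and $e^{-u}\ge1-u$.
\end{proof}

For the second point we use a slightly sharpened kernel. Given $s>0$, let $m_y$ and $C_y$ be the mean and covariance of the distribution on $P$ proportional to $e^{-(1+s)\norm{p-y}^2/2}$. All constants in this section are absolute.

\begin{lemma}\label{lem:moments}
Let $s\sqrt L$ be at most a sufficiently small constant. Let $Z\sim N(0,I)$ and $y=\sqrt sZ/(1+s)$. With probability at least $0.99$,
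\[
\norm{m_y-\sqrt s\,CZ}=O(sL^{3/4})\qquad\text{and}\qquad\norm{C_y-C}_F=O(\sqrt sL^{3/4}).
\]
\end{lemma}

The proof is a second-moment calculation, given in Appendix~\ref{app}. Algorithm~\ref{alg:newton} uses
\[
s=c\,\eps^{2/3}L^{-5/6},\qquad\lambda=\sqrt s\,L^{1/4},\qquad\sigma=\frac{\sqrt s}{1+s},
\]
where $c>0$ is a sufficiently small constant. In particular $s\sqrt L\le c$ and $\lambda\le\sqrt c<1/2$.

\begin{algorithm}[ht]
\caption{Plain walk followed by a Newton step}\label{alg:newton}
\textbf{input}: a point set $P$, parameters $\eps,\rho$
\begin{algorithmic}[1]
\STATE Run the plain walk for $k=\lceil1/s\rceil$ steps. Draw $y,y'\sim N(x_k,\sigma^2I)$ independently.
\STATE Set $\widehat C=(1+s)C_{y'}$ and $A=I-\widehat C$.
\STATE Let $\Pi_0,\Pi_1,\Pi_2$ be the spectral projections of $A$ for $(-\infty,\lambda)$, $[\lambda,\frac12)$, $[\frac12,\infty)$.
\STATE Let $F$ be the inverse of $A$ on the range of $\Pi_1+\Pi_2$, and zero on the range of $\Pi_0$.
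\STATE Draw $\zeta\sim N(0,s\lambda F\Pi_1)$.
\STATE \textbf{return} $x=y+F(m_y-y)+\zeta$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:newton}
Algorithm~\ref{alg:newton} returns a $(1-\eps)$-approximate mode with probability at least $\rho^{\ln k+O(1)}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:land}, it suffices to fix $x_k$ with $\norm{x_k}^2\le4Ls$ and prove success probability $\rho^{O(1)}$. Define
\[
\xi=m_y-\widehat Cy,\qquad\zeta'=\zeta+\Pi_1F\xi,\qquad v=\Pi_0y+\zeta'.
\]
Since $m_y-y=\xi-Ay$, the output is $x=v+\Pi_2F\xi$. We first analyze an \emph{ideal} law of $(y,y',\zeta')$. In it, $y$ and $y'$ are independent $N(0,\sigma^2I)$ vectors, and $\zeta'\sim N(0,s\lambda F\Pi_1)$ given $y$ and $y'$.

\emph{Estimation errors under the ideal law.}
Write $y=\sigma Z$, so that
\[
\xi=(m_y-\sqrt s\,CZ)+\sqrt s\,(C-C_{y'})Z.
\]
Given $y'$, the second term has mean square $s\norm{C-C_{y'}}_F^2$. Apply Lemma~\ref{lem:moments} to both $y$ and $y'$, and use Markov's inequality and $\norm C_F\le\sqrt{2L}$. With probability at least $0.9$,
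\begin{equation}\label{eq:errors}
\norm{\widehat C-C}_F=O(\sqrt sL^{3/4})\qquad\text{and}\qquad\norm\xi=O(sL^{3/4}).
\end{equation}

\emph{The value under the ideal law.}
Fix $y'$ satisfying the first bound in \eqref{eq:errors}. Let $\Pi=\Pi_0+\Pi_1$ have rank $r$. On its range $\widehat C\succeq\frac12I$, so
\[
r/2\le\tr(\Pi\widehat C)\le2L+\sqrt r\,\norm{\widehat C-C}_F=2L+O(\sqrt{rL}).
\]
Hence $r=O(L)$. Given $y'$, we have $v\sim N(0,\Sigma)$ with $\Sigma=\sigma^2\Pi_0+s\lambda F\Pi_1\preceq s\Pi$. Thus $\norm\Sigma_F\le s\sqrt r$ and $\tr(\Sigma A)\le s\lambda r$. Since $I-C=A+(\widehat C-C)$, Lemma~\ref{lem:cloud} gives
\[
\E[1-G(v)/M]\le s\lambda r+s\sqrt r\,\norm{\widehat C-C}_F+s^2r=O(s^{3/2}L^{5/4})=O(c^{3/2}\eps).
\]
The variable $1-G(v)/M$ is nonnegative, so Markov's inequality applies to it. We conclude that an event $\mathcal E$ of ideal probability at least $1/2$ satisfies both \eqref{eq:errors} and $\Lambda(v)=O(c^{3/2}\eps)$. On $\mathcal E$, Observation~\ref{obs}(iii) gives, for small $c$,
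\[
\Lambda(x)\le2\Lambda(v)+4\norm\xi^2=O(c^{3/2}\eps)\le\eps.
\]

\emph{Change of measure.}
Let $\mathcal L$ be the likelihood ratio of the ideal law against the actual law. For Gaussians with a common covariance whose means are at Mahalanobis distance $u$, the likelihood ratio of the first against the second has expectation $e^{u^2}$ under the first. For $(y,y')$ we have $u^2=2\norm{x_k}^2/\sigma^2=O(L)$. For $\zeta'$, given $y,y'$ satisfying \eqref{eq:errors}, we have
\[
u^2=\frac{\xi^TF\Pi_1\xi}{s\lambda}\le\frac{\norm\xi^2}{s\lambda^2}=O(L).
\]
Therefore $\E_{\rm ideal}[1_{\mathcal E}\mathcal L]\le e^{O(L)}$. By Cauchy--Schwarz,
\[
\tfrac14\le\Pr\nolimits_{\rm ideal}(\mathcal E)^2\le\Pr\nolimits_{\rm actual}(\mathcal E)\cdot\E_{\rm ideal}[1_{\mathcal E}\mathcal L].
\]
So $\mathcal E$ has actual probability $\rho^{O(1)}$.
\end{proof}

\section{Final Algorithms}

\subsection{A Dimension-Free Coreset}

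Lee et al.\ use Gaussian coresets of size $O(\frac d{\eps^2\rho}\log\frac1{\rho\delta})$ from~\cite{ZP17} and $O(\frac1{\eps^2\rho^2}\log\frac1\delta)$ from~\cite{LP15}. We use the following bound instead.

\begin{lemma}\label{lem:coreset}
Let $\eps,\rho,\delta\in(0,1)$, and let $Q$ consist of $N\ge\frac5{\eps^2\rho}\ln\frac{16}{\rho\delta}$ independent uniform samples from $P$. With probability $1-\delta$,
\[
|G_Q(x)-G_P(x)|\le\eps\,(G_P(x)+\rho)\qquad\text{for all }x\in\R^d.
\]
\end{lemma}
\begin{proof}
We use the intrinsic-dimension matrix Bernstein inequality~\cite[Theorem~7.7.1]{Tro15}. Let $X_i$ be independent centered symmetric matrices with $\norm{X_i}\le b$ and $\sum_i\E X_i^2\preceq V$. For $u\ge\norm V^{1/2}+b/3$, it states that
\[
\Pr\Big[\lambda_{\max}\Big(\sum_iX_i\Big)\ge u\Big]\le\frac{4\tr V}{\norm V}\exp\Big(-\frac{u^2/2}{\norm V+bu/3}\Big).
\]

Let $\phi$ be a feature map with $\ip{\phi(x)}{\phi(p)}=e^{-\norm{x-p}^2/4}$. Project it onto the finite-dimensional span of $\phi(P)$. This preserves the inner products with $\phi(p)$ for $p\in P$ and leaves $\norm{\phi(x)}\le1$. Then $G_P(x)=\phi(x)^TT_P\phi(x)$, where $T_P=\E_{p\in P}\,\phi(p)\phi(p)^T$ has trace $1$. Define $T_Q$ similarly.

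Put $z_p=(T_P+\rho I)^{-1/2}\phi(p)$ and $B=\E\,z_pz_p^T$. Then $\norm{z_p}^2\le1/\rho$, $\norm B\le1$ and $\tr B\le1/\rho$. For the $i$th sample $p$, let $X_i=z_pz_p^T-B$. Then $\norm{X_i}\le1/\rho$ and $\E X_i^2\preceq B/\rho$. Take $V=\frac N\rho(B+e_1e_1^T)$ for a unit vector $e_1$, so that $N/\rho\le\norm V\le2N/\rho$ and $\tr V/\norm V\le2/\rho$.

The choice $u=\eps N$ is admissible because $N\eps^2\rho>13$. Applying the inequality to $X_i$ and to $-X_i$, we get $\norm{\sum_iX_i}\le\eps N$ except with probability $\frac{16}\rho e^{-N\eps^2\rho/5}\le\delta$. In that case $\pm(T_Q-T_P)\preceq\eps(T_P+\rho I)$. Evaluate both sides at $\phi(x)$.
\end{proof}

Apply the lemma with $\eps/10$ and $\delta/2$. This gives a sample $Q$ of size $N=O(\frac1{\eps^2\rho}\log\frac1{\rho\delta})$ with $|G_Q-G_P|\le\eps M/5$ everywhere. Then $\max G_Q\ge\rho/2$, and every $(1-\eps/2)$-approximate mode of $G_Q$ is a $(1-\eps)$-approximate mode of $G_P$.

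\subsection{Algorithms for High Dimension}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $k$ be the least positive integer with $k\ge2\kappa t(2+\ln k)^2$, so that $\ln k=\ln t+O(\ln\ln t)$. Put $\tau=e^{-\Delta/2}\rho/k$ and $h=\kappa(1+\ln k)$. Since $2/\Delta\le2t$,
\[
\frac{h\ln(1/\tau)+2}{\Delta/2}\le2\kappa t(1+\ln k)(2+\ln k)+4t\le k.
\]
So Lemma~\ref{lem:walk} applies with $\Delta/2$. Run Algorithm~\ref{alg:walk} independently $R=\lceil5\tau^{-h}\ln(2/\delta)\rceil$ times, at expected cost $O(dk/\tau)$ each. With probability $1-\delta/2$, one of the $Rk$ returned points is an $e^{-\Delta/2}$-approximate mode.

Next draw $O(\tau^{-3}\log(Rk/\delta))$ fresh kernels, and return the candidate with the largest empirical mean. Each $g(x)$ lies in $[0,1]$ and has variance at most $M$, and $M\ge\tau$. By Bernstein's inequality, all empirical means are within $\tau M$ of the true values with probability $1-\delta/2$. This suffices, because $k\ge1/\Delta$ and $\rho<1/8$ imply $2\tau\le e^{-\Delta/2}-e^{-\Delta}$.

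The total expected time is $d\log^2(1/\delta)\,\tau^{-h-O(1)}$. Substituting $\ln(1/\tau)=(1+\frac1{2t})L+\ln k$ gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Draw the sample $Q$ above, and compute orthonormal coordinates for its affine span in time $O(dN^2)$. The mode of $G_Q$ is a weighted mean of $Q$, so it lies in this span. Within the span, run Algorithm~\ref{alg:newton} with parameters $\eps/2$ and $\rho/2$. A run takes time polynomial in $N$ and $k=O(L^{5/6}\eps^{-2/3})$. By Lemma~\ref{lem:newton}, it succeeds with probability at least
\[
(\rho/2)^{\ln k+O(1)}\ge\big(L^{5/6}\eps^{-2/3}\big)^{-L}(\eps\rho)^{O(1)}.
\]
Repeat often enough to make the failure probability $\delta/2$, and return the output with the largest value of $G_Q$.
\end{proof}

\subsection{Algorithm for Low Dimension}

\begin{lemma}\label{lem:fixed}
For fixed $d$, given $N$ points $Q$ with $\max G_Q\ge\rho$, a $(1-\eps)$-approximate mode of $G_Q$ can be found in expected time $O(N+1/(\eps^2\rho))$.
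\end{lemma}
\begin{proof}
Constants here depend on $d$. Write $\mathcal G=NG_Q$. Hash the points into unit grid cells, and let $\nu$ be the largest number of points in a cell. Summing over cells, for all $x$ and all $R\ge0$,
\begin{equation}\label{eq:tail}
\sum_{p\in Q:\ \norm{x-p}\ge R}e^{-\norm{x-p}^2/4}=O(\nu e^{-R^2/8}).
\end{equation}
It follows that $\max\mathcal G=\Theta(\nu)$, that $\nu=\Omega(\rho N)$, and that $\mathcal G$ is $O(\nu)$-Lipschitz. It also follows that half of the value at the mode comes from points within distance $O(1)$. So the mode is within distance $O(1)$ of a cell with $\Omega(\nu)$ points. There are $O(1/\rho)$ such cells, so we can list $O(1/\rho)$ unit cells, one of which contains the mode.

Divide the grid into subcells of side $h=1/\lceil\eps^{-1/(2d)}\rceil$. For each nonempty subcell, compute the moments of its points of degree less than $2d$. This takes expected time $O(N)$.

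Consider a subcell $B$ of a listed cell, with center $b$. Let $R=\sqrt d+\sqrt{8\ln(1/\eps)}$. For every subcell whose center $a$ has $\norm{a-b}\le R$, and every point $p$ in it, replace $e^{-\norm{x-p}^2/2}$ by its Taylor polynomial in $x-p$ of degree $2d-1$ about $b-a$. For $x\in B$ the error is $O(h^{2d}e^{-\norm{x-p}^2/4})$. Discard all other points. By \eqref{eq:tail}, the resulting polynomial $q_B$ is within $O(\eps\nu)$ of $\mathcal G$ on $B$. It can be assembled from the moments in time $O((R/h)^d)$.

The polynomial $q_B$ has constant degree and a constant number of variables. By Tarski's theorem~\cite{Tar51}, we can decide in $O(1)$ operations whether it reaches a given value on a given box. Binary search finds $\max_Bq_B$ to within $\eps\nu$. For the best $B$, bisection then finds a point within distance $\eps$ of a point where $q_B$ reaches the value found. This point has $\mathcal G\ge\max\mathcal G-O(\eps\nu)$.

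There are $O(h^{-d}/\rho)$ subcells $B$, so these steps take time $O(\frac1{\eps\rho}\log^d\frac2\eps)=O(\frac1{\eps^2\rho})$. Rescaling $\eps$ by a constant completes the proof.
\end{proof}

Applying Lemma~\ref{lem:fixed} to the sample $Q$ proves the upper bound in Theorem~\ref{thm:low}. The sample lower bound is proved in Appendix~\ref{app}.

\section{A lower bound for conditioned kernels}\label{sec:lower}

We place the data on the vertices of a cube and multiply the Gaussian kernel by a periodic factor. The factor is chosen to make the KDE flat on a small cube, where we can then hide a bump.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $a\in(0,1)$ with $\kappa-\gamma/4<a^{-2}<\kappa$. We then choose positive constants $\beta$, $r$, $c$ in this order, each sufficiently small. Set
\[
m=\Big\lfloor\frac{(1-3c)\ln n}{a^2/2+\beta}\Big\rfloor,
\]
so that $m/2\ge(\kappa-\gamma/2)\ln n$ for large $n$. We work in $\R^m$.

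\emph{The periodic factor.}
Let $b(u)=u^2/2-\ln\cosh(au)$. On $[0,\infty)$, its second derivative increases from $1-a^2>0$. We need an even, $2a$-periodic $C^2$ function $B$ with
\begin{equation}\label{eq:B}
B=b\ \text{ on }[-r,r],\qquad0\le B\le\min\{b,\beta\},\qquad-\beta\le B''\le1-a^2+\beta.
\end{equation}
Set $B(0)=B'(0)=0$. Let $B''=b''$ on $[0,r]$, let $B''$ decrease linearly on $[r,2r]$, and let it be constant on $[2r,a]$. Choose this constant so that $B'(a)=0$; it is negative and of size $O(r)$. On $[0,a]$ we then have $0\le B'=O(r)$ and $B''\le b''$. For small $r$, the even periodic extension satisfies \eqref{eq:B}.

\emph{The points.}
The Gaussian KDE of the full cube $\{\pm a\}^m$ is $\exp(-ma^2/2-\sum_ib(x_i))$. Apply Lemma~\ref{lem:coreset} to this cube with accuracy $\eta=\min\{\Delta,1\}/10$, threshold $e^{-m(a^2/2+\beta)}\ge n^{-1+3c}$, and $\delta=1/2$. Since $\eta\ge n^{-c}/10$, a sample of size $n$ is large enough. Fix a successful sample $P$, and put
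\[
H(x)=\exp\Big(ma^2/2+\sum_iB(x_i)\Big)G_P(x).
\]
By \eqref{eq:B},
\begin{equation}\label{eq:flat}
H\le1+2\eta\ \text{ on }\R^m,\qquad H\ge1-2\eta\ \text{ on }[-r,r]^m.
\end{equation}

\emph{The bumps.}
For $y\in[-r,r]^m$, define
\[
D_y(x)=\frac{a^2}{\pi^2}\sum_i\Big(1-\cos\frac{\pi(x_i-y_i)}a\Big),\qquad
N_y(x)=2\Delta\Big(1-\frac{\beta D_y(x)}{2\Delta}\Big)_+^3.
\]
We have $\norm{\nabla^2D_y}\le1$ and $\norm{\nabla D_y}^2\le2D_y$. The chain rule gives $\norm{\nabla^2N_y}\le3\beta+12\beta=15\beta$. Also $D_y(x)\ge\frac2{\pi^2}\operatorname{dist}(x,y+2a\mathbb Z^m)^2$. So $N_y$ is supported within distance $R=\pi\sqrt{\Delta/\beta}$ of $y+2a\mathbb Z^m$.

Let $Y\subset[-r,r]^m$ be a maximal set with pairwise distances greater than $2R$. Since $2r\le a$, the supports of the $N_y$ for $y\in Y$ are disjoint. The balls of radius $2R$ around $Y$ cover $[-r,r]^m$, and the unit ball has volume at most $(2\pi e/m)^{m/2}$. Hence
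\[
|Y|\ge(c_1m/\Delta)^{m/2},\qquad c_1=\frac{r^2\beta}{2\pi^3e}.
\]

\emph{The kernels.}
For $y\in Y$, let
\[
K_y(z)=\exp\Big(-\frac{\norm z^2}2+\sum_i\big(B(z_i-a)-B(a)\big)+N_y(z-a\mathbf1)\Big).
\]
The Hessian of $-\ln K_y$ lies between $(a^2-16\beta)I$ and $(1+16\beta)I$. The ratio of these bounds is at most $\kappa$ for small $\beta$. For small $c$ we have $R<(a-r)\sqrt m$, so $N_y$ vanishes near $-a\mathbf1$. Since $B'(-a)=0$, the kernel has center $0$ and $K_y(0)=1$. So $K_y$ is $\kappa$-conditioned.

For $p\in\{\pm a\}^m$ we have $x-p-a\mathbf1\equiv x\pmod{2a}$. Therefore $\frac1n\sum_{p\in P}K_y(x-p)$ is a constant multiple of $e^{N_y(x)}H(x)$. By \eqref{eq:flat}, this function is at least $e^{2\Delta}(1-2\eta)$ at $y$. Outside the support of $N_y$ it is at most $1+2\eta<e^\Delta(1-2\eta)$. So every $e^{-\Delta}$-approximate mode lies in the support of $N_y$.

\emph{Counting queries.}
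Consider an algorithm that makes at most $T$ queries, and fix its random choices. Answer its queries using the kernel without the term $N_y$. Each query is affected by at most one of the bumps, and the output lies in the support of at most one. For all other $y\in Y$, the algorithm behaves identically on $K_y$ and fails. So for uniform $y\in Y$, its success probability is at most $(T+1)/|Y|$. Finally,
\[
\ln|Y|\ge(\kappa-\gamma/2)\ln n\cdot\big(\ln(\ln n/\Delta)-O(1)\big),
\]
where the $O(1)$ term does not depend on $c$. Since $\ln n/\Delta\ge1/c$, taking $c$ small gives the theorem.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AM15} A.~El Alaoui and M.~W. Mahoney. Fast randomized kernel ridge regression with statistical guarantees. \emph{NIPS}, 2015.
\bibitem{Bar15} S.~Barman. Approximating Nash equilibria and dense bipartite subgraphs via an approximate version of Carath\'eodory's theorem. \emph{STOC}, 2015.
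\bibitem{CBL06} N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.
\bibitem{Eld13} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23, 2013.
\bibitem{FH75} K.~Fukunaga and L.~Hostetler. The estimation of the gradient of a density function, with applications in pattern recognition. \emph{IEEE Trans. Inform. Theory} 21, 1975.
\bibitem{GS91} L.~Greengard and J.~Strain. The fast Gauss transform. \emph{SIAM J. Sci. Stat. Comput.} 12, 1991.
\bibitem{HAK07} E.~Hazan, A.~Agarwal and S.~Kale. Logarithmic regret algorithms for online convex optimization. \emph{Machine Learning} 69, 2007.
\bibitem{LLMPT} J.~C.~H. Lee, J.~Li, C.~Musco, J.~M. Phillips and W.~M. Tai. Finding the mode of a kernel density estimate. arXiv:1912.07673, 2019. Conference version in \emph{ESA}, 2021.
\bibitem{LP15} D.~Lopez-Paz, K.~Muandet, B.~Sch\"olkopf and I.~Tolstikhin. Towards a learning theory of cause-effect inference. \emph{ICML}, 2015.
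\bibitem{LMW} X.~Luo, C.~Musco and C.~Widdershoven. Dimensionality reduction for general KDE mode finding. \emph{ICML}, 2023. arXiv:2305.18755.
\bibitem{NY83} A.~S. Nemirovsky and D.~B. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
\bibitem{She19} V.~Shenmaier. A structural theorem for center-based clustering in high-dimensional Euclidean space. \emph{LOD}, 2019.
\bibitem{Tar51} A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.
\bibitem{TSL26} T.~Trigano, Y.~Sepulcre and I.~Lapidot. Doubly stochastic mean-shift clustering. arXiv:2602.15393, 2026.
\bibitem{Tro15} J.~A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8, 2015.
\bibitem{ZP17} Y.~Zheng and J.~M. Phillips. Coresets for kernel regression. \emph{KDD}, 2017.
\end{thebibliography}

\appendix
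\section{Technical Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Let $p,p'$ be independent draws from $w$, and put $U=\ip p{p'}$. Then $\E U=0$. For $|u|\le1$, Observation~\ref{obs} and Jensen's inequality give
\[
\E e^{uU}\le\E e^{u^2\norm p^2/2}\le e^{u^2L}.
\]
Taking $u=\pm L^{-1/2}$ shows $\E e^{|U|/\sqrt L}\le2e$. As $s\le1/(2\sqrt L)$, it follows that
\[
\E\big[|U|^je^{s|U|}\big]=O(L^{j/2})\qquad\text{for }j=2,3.
\]

Let $e_p=\exp(\sqrt s\ip Zp-s\norm p^2/2)$. The distribution that defines $m_y$ and $C_y$ is proportional to $w(p)e_p$. So, with $N_0=\E_we_p$, $N_1=\E_w[p\,e_p]$ and $N_2=\E_w[pp^Te_p]$,
\[
m_y=N_1/N_0,\qquad C_y=N_2/N_0-m_ym_y^T.
\]
Gaussian integration gives $\E_Z[(e_p-1)(e_{p'}-1)]=e^{sU}-1$. For $\tilde e_p=e_p-1-\sqrt s\ip Zp$ it gives $\E_Z[\tilde e_p\tilde e_{p'}]=e^{sU}-1-sU$. Since $\E_wp=0$, we obtain
\begin{align*}
\E(N_0-1)^2&=\E[e^{sU}-1-sU]=O(s^2L),\\
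\E\norm{N_1-\sqrt s\,CZ}^2&=\E[U(e^{sU}-1-sU)]=O(s^2L^{3/2}),\\
\E\norm{N_2-C}_F^2&=\E[U^2(e^{sU}-1)]=O(sL^{3/2}).
\end{align*}
Also $\E\norm{\sqrt s\,CZ}^2\le2sL$. By Markov's inequality, with probability $0.99$ all four squared quantities are at most $400$ times these bounds. In that case $N_0\ge1/2$, because $s\sqrt L$ is small. Using $\sqrt sL^{1/4}\le1$,
\[
\norm{m_y-\sqrt s\,CZ}=O\big(sL^{3/4}+s\sqrt L\cdot\sqrt{sL}\big)=O(sL^{3/4}).
\]
In particular $\norm{m_y}^2=O(sL)$, and so
\[
\norm{C_y-C}_F=O\big(\sqrt sL^{3/4}+s\sqrt L\,\norm C_F+sL\big)=O(\sqrt sL^{3/4}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:low}]
We may increase $\eps$ slightly to make it rational, so that the distributions below are uniform on multisets. Place $k=\lfloor1/\rho\rfloor\ge20$ sites on a line. Let $\mu_i$ give weight $\frac{1+4\eps}{k+4\eps}\ge\rho$ to site $i$ and weight $\frac1{k+4\eps}$ to every other site. We have $(1-\eps)(1+4\eps)>1$. So if the sites are far enough apart, the site nearest to any $(1-\eps)$-approximate mode of the KDE of $\mu_i$ is site $i$.

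Thus an algorithm that uses $N$ samples identifies $i$ with probability $1-\delta$. Under $\mu_1$, it reports some $j\ne1$ with probability at most $\delta/(k-1)$. Under $\mu_j$, it reports this $j$ with probability at least $2/3$. The data processing inequality gives
\[
\frac23\ln\frac{k-1}\delta-\ln2\le N\cdot\mathrm{KL}(\mu_j\,\|\,\mu_1)=N\,\frac{4\eps\ln(1+4\eps)}{k+4\eps}\le\frac{16\eps^2N}k.
\]
Hence $N=\Omega(\frac1{\eps^2\rho}\log\frac1{\rho\delta})$.
\end{proof}

\end{document}
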